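\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\fa{\mathfrak{a}}
\def\ep{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Stress between nearly touching holes]{Optimal stress estimates for Stokes and Lam\'e systems between two nearly touching holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stationary Stokes and Lam\'e systems with the traction-free conormal condition between two strictly convex holes at distance $\ep$ in $\bR^d$, $d\ge3$.
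We determine the optimal size of the stress as $\ep\to0$ for general holes and for variable, anisotropic coefficients.
For two congruent spherical bubbles in a Stokes flow, the blow-up rate is $\ep^{-1/2}$ in every dimension.
For two congruent spherical cavities in a three-dimensional elastic solid, we compute the rate for every Poisson ratio.
For two balls of different radii in $\bR^3$, we show that the solution itself, and not only its gradient, blows up.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the size of solutions to conormal derivative problems for the stationary Stokes and Lam\'e systems when two parts of the boundary almost touch.
Take two strictly convex holes in $\bR^d$, $d\ge3$, at distance $\ep$, and consider
\begin{equation}\label{sys}
\left\{
\begin{aligned}
\dv\sigma&=0 &&\text{outside the holes},\\
\sigma\mathbf n&=0 &&\text{on the boundaries of the holes},
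\end{aligned}
\right.
\qquad \sigma=\bC e(u)-pI.
\end{equation}
Here $e(u)$ is the symmetric part of $Du$ and $\mathbf n$ is the unit normal.
We impose either $\dv u=0$, which gives a Stokes flow around two bubbles, or $p=0$, which gives an elastic body with two cavities.

Choi, Dong, and Kim \cite{CDK} showed that the global pointwise bound for conormal Green functions of Stokes systems follows from the local boundedness of solutions, and they verified this property in Reifenberg flat domains.
Estimates of this kind depend on a scale below which the boundary looks like one hyperplane.
That scale collapses as $\ep\to0$, and our aim is to find the estimates that take their place.
Let $\varrho$ be comparable to $\sqrt\ep$ plus the distance to the center of the gap.
We prove that
\[
|\sigma|\le C\varrho^{\alpha-1}\log^m(2/\varrho),
\]
and that neither $\alpha$ nor $m$ can be improved; see Theorems \ref{T1} and \ref{T2}.
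These two numbers come from an eigenvalue problem on $\mathbb S^{d-2}$ which involves only the coefficients and the curvatures of the holes at the center of the gap.
For isotropic materials and spherical holes, Theorem \ref{T3} gives the following.
\begin{enumerate}[$(a)$]
\item Between congruent bubbles in a Stokes flow, the optimal rate is $\ep^{-1/2}$ for all $d\ge3$.
\item Between congruent cavities in $\bR^3$, the optimal rate is an explicit function of the Poisson ratio $\nu$. The most singular mode is axisymmetric for $\nu>1/5$ and quadrupolar for $\nu<1/5$.
\item Between balls of different radii in $\bR^3$, the solution $u$ blows up at the same rate as the stress. Thus local boundedness is not uniform in $\ep$, even for the classical Stokes system.
\end{enumerate}
The last phenomenon is impossible for scalar equations, by the maximum principle.

The study of stresses between nearly touching inclusions was stimulated by the computations of Babu\v ska, Andersson, Smith, and Levin \cite{BASL}.
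For inclusions with finite, nonzero moduli the gradient stays bounded; see Li--Vogelius \cite{LV}, Li--Nirenberg \cite{LN}, and, for Stokes systems, Choi--Dong--Xu \cite{CDX}.
For rigid inclusions in elasticity, see Bao--Li--Li \cite{BLL}.
The scalar analogue of \eqref{sys} is the insulated conductivity problem.
For it, the bound $\ep^{-1/2}$ of Bao--Li--Yin \cite{BLY} was improved in dimensions $d\ge3$ by Li--Yang \cite{LY} and Weinkove \cite{W}, and the optimal rate was found by Dong--Li--Yang \cite{DLY1,DLY2}.
For two balls their exponent is $\sqrt2-1$ when $d=3$, and it tends to $1$ as $d\to\infty$, in contrast with $(a)$.
For elasticity with holes, the rate $\ep^{-1/2}$ was established for two discs in the plane by Lim--Yu \cite{LiYu}.
Formal treatments of thin ligaments as beams and plates, including axisymmetric ones, are found in the mechanics literature; see Markenscoff \cite{M}.
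We are not aware of a previous rigorous determination of the rate for \eqref{sys} when $d\ge3$.
See Kang \cite{K} for a survey of the subject and its open problems.

As in \cite{DLY1,DLY2}, we compare the solution with that of a degenerate problem in $d-1$ variables.
Here the limit is a Kirchhoff--Love plate \cite{C} whose thickness vanishes at one point, and it couples a second-order system to a fourth-order equation.
There is no maximum principle, and the constant in Korn's inequality degenerates.
We glue local rigid motions, in the spirit of Friesecke--James--M\"uller \cite{FJM}, to obtain a single plate field that approximates $u$ on all scales.
Testing the system with the Green function of the plate then gives a discrete Volterra inequality with summable errors, from which both the upper and the lower bound follow with no loss in the exponent.
The argument uses that annuli in $\bR^{d-1}$ are connected, so it does not cover $d=2$.

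Section \ref{S2} contains the assumptions and the main theorems, and Section \ref{S3} some auxiliary estimates.
The approximating plate field is constructed and estimated in Section \ref{S4}.
Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S5}, and the exponents for balls are computed in the Appendix.

\section{Main results}\label{S2}

Let $d\ge3$ and $n=d-1$.
We write $x=(y,z)\in\bR^n\times\bR$, and $B_r(y)$ denotes a ball in $\bR^n$, with $B_r=B_r(0)$.
The upper left $n\times n$ block of a $d\times d$ matrix $\zeta$ is $\zeta'$, and $n\times n$ matrices are extended by zeros when necessary.
A rigid motion is a vector field $\Psi$ with $e(\Psi)=0$.
Constants never depend on $\ep$ or on the solution.
Solutions may be complex-valued, and pairings are bilinear.
Since the coefficients are real, upper bounds need only be proved for real solutions.

\begin{assumption}\label{A1}
For some $\theta\in(0,1)$, the functions $g_\pm\in C^{2,\theta}(\overline{B_1})$ satisfy $g_\pm(0)=0$ and $Dg_\pm(0)=0$, and $D^2(g_+-g_-)(0)$ is positive definite.
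\end{assumption}

We set
\[
\Omega=\{(y,z):|y|<R_0,\ g_-(y)-\ep/2<z<g_+(y)+\ep/2\},
\]
\[
h=\ep+g_+-g_-,\qquad \varrho=(\ep+|y|^2)^{1/2}.
\]
Here $0<\ep\le R_0^2$, and $R_0\le1/2$ is fixed so small that in $\Omega$
\begin{equation}\label{geo}
h\approx\varrho^2,\quad h\le10^{-3}\varrho,\quad |z|\le Ch,\quad |Dg_\pm|\le\min\{C\varrho,10^{-2}\}.
\end{equation}
The part of $\Omega$ lying over a set $D\subset\bR^n$ is denoted by $\Omega_D$, and $\Omega_r=\Omega_{B_r}$.

\begin{assumption}\label{A2}
The coefficient $\bC\in C^{1,\theta}(\bR^d)$ takes values in the real symmetric linear maps on symmetric $d\times d$ matrices, and $\bC\zeta:\zeta\ge\lambda|\zeta|^2$ for some $\lambda>0$.
\end{assumption}

We treat together the \emph{Stokes case} $\dv u=0$ and the \emph{Lam\'e case} $p=0$.
A \emph{solution} in $\Omega_D$ is a pair $(u,p)\in W^1_2(\Omega_D)^d\times L_2(\Omega_D)$ that obeys the relevant constraint and satisfies
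\[
\int_{\Omega_D}\sigma:e(\phi)\,dx=0
\]
for all $\phi\in W^1_2(\Omega_D)^d$ vanishing for $y$ near $\partial D$.

To describe the exponent, define a positive symmetric map $Q(x)$ on symmetric $n\times n$ matrices by
\[
Q\xi:\xi=\min\{\bC\zeta:\zeta\ ;\ \zeta'=\xi\},
\]
where in the Stokes case we also require $\tr\zeta=0$.
Given $v(y)\in\bR^n$ and $w(y)\in\bR$, the \emph{plate field} $\Phi=[v,w]$ is
\[
\Phi(y,z)=(v-zDw,\,w),\qquad\text{so that}\quad e(\Phi)=e(v)-zD^2w.
\]
Every rigid motion is a plate field.
Let
\[
g^0_\pm(y)=\tfrac12D^2g_\pm(0)y\cdot y,\qquad \Omega^0=\{g^0_-(y)<z<g^0_+(y)\},
\]
\[
\fa(\Phi,\Psi)=\int_{\Omega^0}Q(0)e(\Phi):e(\Psi)\,dx.
\]
The Euler--Lagrange system of $\fa$ in $\bR^n\setminus\{0\}$ is
\begin{equation}\label{lim}
\dv\mathsf N=0,\quad \dv\dv\mathsf M=0,\qquad
(\mathsf N,\mathsf M)=\int_{g^0_-}^{g^0_+}(1,z)\,Q(0)e(\Phi)\,dz.
\end{equation}
It is elliptic in the sense of Douglis--Nirenberg, and it is invariant under the dilations $(y,z)\mapsto(ty,t^2z)$.
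A \emph{power solution of order} $a$ is a solution of \eqref{lim} for which $|y|^{-a}v$ and $|y|^{1-a}w$ are polynomials in $\log|y|$ whose coefficients are smooth functions of $y/|y|$.

We use two facts from the theory of conical points \cite{Ko,KMR}.
First, each strip $|\re a|\le L$ contains finitely many orders, and each order has a finite-dimensional space of power solutions.
Second, for every $L$, a solution in a punctured ball that grows at most like a power of $1/|y|$ is a finite sum of power solutions plus a remainder which is $O(|y|^L)$, together with its first two derivatives.

\begin{definition}\label{D1}
Among the non-rigid power solutions with $\re a>-n/2$, let $\alpha$ be the least value of $\re a$.
Among those with $\re a=\alpha$, let $m$ be the highest power of $\log|y|$ that occurs in the strain.
We say that $\alpha$ is \emph{attained by bending} if, for one of them, this power occurs in $D^2w$.
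We put
\[
\Lambda(r)=r^{\alpha-1}\log^m(2/r).
\]
\end{definition}

Should there be no such power solution, Theorem \ref{T1} holds with any $\alpha>-n/2$ and $m=0$, and Theorem \ref{T2} is void.

\begin{theorem}\label{T1}
Suppose that Assumptions \ref{A1} and \ref{A2} hold.
Let $R\le R_0$ and $0<\ep\le R^2$, and let $(u,p)$ be a solution in $\Omega_R$.
Then
\begin{equation}\label{up}
|\sigma|+\varrho^2|D^2u|\le C\Lambda(\varrho)\|\sigma\|_{L_2(\Omega_R)}\quad\text{in }\Omega_{R/2}.
\end{equation}
If $\alpha<1$, then for some rigid motion $\Psi$,
\begin{equation}\label{up2}
|u-\Psi|+\varrho|D(u-\Psi)|\le C\Lambda(\varrho)\|\sigma\|_{L_2(\Omega_R)}\quad\text{in }\Omega_{R/2}.
\end{equation}
The constant $C$ depends only on $d$, $g_\pm$, $\bC$, and $R$.
\end{theorem}

\begin{theorem}\label{T2}
Under the same assumptions, there are positive constants $R_1$, $M$, and $c$ with the following property.
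For each small $\ep>0$ there is a solution in $\Omega_{R_1}$, with $\|\sigma\|_{L_2(\Omega_{R_1})}\le1$, such that
\[
\sup_{r/8<|y|<8r}|\sigma|\ge c\Lambda(r)\qquad\text{whenever }\ M\sqrt\ep\le r\le R_1/M.
\]
If $\alpha$ is attained by bending, the solution can be chosen so that, for every rigid motion $\Psi$, the same lower bound holds for $|u-\Psi|$ and for $r|D(u-\Psi)|$.
\end{theorem}

When $\alpha<1$, the optimal blow-up rate of the stress is therefore $\ep^{(\alpha-1)/2}|\log\ep|^m$.

\begin{theorem}\label{T3}
Let $\bC$ be constant and isotropic, and let the holes be balls of radii $R_\pm$, so that $g^0_\pm=\pm|y|^2/(2R_\pm)$.
When $d=3$, let $\nu\in(-1,1/2]$ be the Poisson ratio, with $\nu=1/2$ standing for the Stokes case.
\begin{enumerate}[$(a)$]
\item In the Stokes case with $R_+=R_-$, we have $\alpha=m=0$ for every $d\ge3$.
\item If $d=3$ and $R_+=R_-$, then $m=0$ and
\[
\alpha=
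\begin{cases}
\sqrt{2-2\nu}-1, & 1/5\le\nu\le1/2,\\[2pt]
\big(7-\nu-\sqrt{33-30\nu+\nu^2}\,\big)^{1/2}-1, & -1<\nu\le1/5.
\end{cases}
\]
\item If $d=3$ and $R_+\ne R_-$, then $\alpha<1$, and $\alpha$ is attained by bending.
\end{enumerate}
\end{theorem}

\begin{remark}
In case $(c)$, both \eqref{up} and \eqref{up2} are optimal.
Since $\alpha>-n/2$, the bound \eqref{up2} keeps $u-\Psi$ bounded in $L_2$, while its supremum can tend to infinity.
Hence the $L_2$ to $L_\infty$ estimate, which is the boundary hypothesis in \cite{CDK}, cannot hold uniformly in $\ep$ for the traction problem.
We do not give a closed formula for $\alpha$ in case $(c)$, and we do not claim that \eqref{up2} is optimal in cases $(a)$ and $(b)$.
\end{remark}

\section{Auxiliary results}\label{S3}

For $1\le t\le10$, let $Z_t(y)$ be the part of $\Omega$ over $B_{th(y)}(y)$.
By \eqref{geo}, after dilation by $1/h(y)$ these cells are uniformly Lipschitz, and their top and bottom faces are uniformly $C^{2,\theta}$.

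\begin{lemma}\label{cell}
Let $Z_t=Z_t(y)$ and $h=h(y)$.
\begin{enumerate}[$(a)$]
\item For $u\in W^1_2(Z_{10})^d$ there is a rigid motion $\Psi$ such that
\[
\|D(u-\Psi)\|_{L_2(Z_{10})}+h^{-1}\|u-\Psi\|_{L_2(Z_{10})}\le C\|e(u)\|_{L_2(Z_{10})}.
\]
\item For a solution in $Z_{10}$, we have $\|\sigma\|_{L_2(Z_1)}\le C\|e(u)\|_{L_2(Z_{10})}$.
\item For a solution in $Z_{10}$, we have $|\sigma|+h|D^2u|\le Ch^{-d/2}\|\sigma\|_{L_2(Z_{10})}$ in $Z_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(a)$ is Korn's inequality.
For $(b)$ we follow \cite[Lemma 3.3]{CDK}.
Take a $d$-dimensional ball of radius $5h$ centered at the midpoint of the cell.
Extend $p1_{Z_1}$ by a constant on the part of this ball outside $\Omega$, so that its mean is zero.
Solve the divergence equation in the ball with this right-hand side and zero boundary values, and use the result as a test function.
This gives $\|p\|_{L_2(Z_1)}\le C\|e(u)\|_{L_2(Z_{10})}$.

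For $(c)$, note that $\sigma:e(u)=\bC e(u):e(u)$, so that
\begin{equation}\label{es}
|e(u)|\le C|\sigma|.
\end{equation}
Now apply the local Schauder estimate for the traction problem \cite{ADN} to $u-\Psi$.
\end{proof}

We shall compare $\Omega$ with a model domain in two regimes.
In both we have a point $x_0=(y_0,z_0)$ and radii $r_*\le R$, and we write
\[
r_j=2^{-j}R,\qquad D_j=B_{r_j}(y_0),\qquad A_j=D_{j-1}\setminus\overline{D_{j+1}}.
\]
Let $K$ be the largest integer with $r_K\ge r_*$.
\begin{enumerate}[(I)]
\item Here $x_0=0$, $R\le R_0$, and $r_*=\sqrt\ep$.
The model $\Omega^0$ is as in Section \ref{S2}, and
\[
H_j=r_j^2,\qquad \omega_j=2^{-(\alpha+n/2)j}(1+j)^m.
\]
\item Here $x_0\in\Omega$, $R=\varrho(y_0)/4$, $r_*=100h(y_0)$, and $D_0\subset B_{R_0}$.
The model $\Omega^0$ is the flat slab having the same vertical section as $\Omega$ at $y_0$, and
\[
H_j=h(y_0),\qquad \omega_j=2^{-nj/2}.
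\]
\end{enumerate}
In both regimes, $\fa$ is the integral over $\Omega^0$ with coefficient $Q_0=Q(x_0)$.
The constants below do not depend on $x_0$ or $R$.
Put
\[
\beta=\min\{\theta,\ \alpha/2+n/4\},\qquad \eta_j=2^{-\beta j}+2^{-\beta(K-j)}.
\]
By Taylor's formula and \eqref{geo}, over $A_j$ with $1\le j\le K$ we have
\begin{equation}\label{reg}
h\approx H_j,\qquad |Dg_\pm|\le CH_j/r_j\le C\eta_j,\qquad |x-x_0|\le C\eta_j,
\end{equation}
and the endpoints of the vertical sections of $\Omega$ and $\Omega^0$ differ by at most $C\eta_jH_j$.

We record two properties of the weights.
They satisfy $\omega_{i+l}\le\omega_i\omega_l$, and for $0\le i\le k\le K$,
\begin{equation}\label{sum}
\sum_{j=i}^K\eta_j\,\omega_{|j-k|}\,\omega_{\min\{j,k\}-i}\le C\big(2^{-\beta i}+2^{-\beta(K-k)}\big)\omega_{k-i}.
\end{equation}
For the terms with $j\le k$, use
\[
\omega_{k-j}\omega_{j-i}\le C\omega_{k-i}(1+\min\{j-i,k-j\})^m.
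\]
For those with $j>k$, use $\sum_l2^{\beta l}\omega_l<\infty$.

An \emph{affine field} is a field $T=T_0(y)+zT_1(y)$ of symmetric $n\times n$ matrices.
For such a field we set
\[
\|T\|_j=\|T\|_{L_2(\Omega^0_{A_j})},\qquad \|T\|_{j,1}=\|T\|_j+r_j\|D_yT\|_j.
\]
Then $\|T\|_j^2\approx\int_{A_j}(H_j|T_0|^2+H_j^3|T_1|^2)\,dy$.
For $1\le j\le K$, an equivalent norm is obtained by integrating over $\Omega_{A_j}$ instead.
For a plate field $\Phi$, define the weak norm
\[
\cN_j(\Phi)=\sup\Big\{\Big|\int_{\Omega^0}T:e(\Phi)\,dx\Big|\ ;\ T_0,T_1\in C_0^\infty(A_j),\ \|T\|_{j,1}\le1\Big\}.
\]
Clearly $\cN_j(\Phi)\le\|e(\Phi)\|_j$.

\begin{lemma}\label{korn}
Let $\Phi$ be a plate field over $A_j$.
There is a rigid motion $\Psi$ such that $[v,w]=\Phi-\Psi$ has the following property.
If $|D^i\chi|\le Cr_j^{-i}$ for $i\le3$, then the field $G=e([\chi v,\chi w])-\chi e(\Phi)$ satisfies
\[
\|G\|_j\le C\cN_j(\Phi),\qquad \|G\|_{j,1}\le C\|e(\Phi)\|_j.
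\]
\end{lemma}

\begin{proof}
Rescale so that $r_j=H_j=1$, and call the annulus $A$.
The matrix of moments $\big(\int z^{i+l}dz\big)_{i,l=0,1}$ of the vertical sections is uniformly positive and Lipschitz in $y$.
Hence $\cN_j(\Phi)$ is comparable to the $W^{-1}_2(A)$ norm of $(e(v),D^2w)$.
Since $A$ is connected, Korn's inequality in negative norms \cite{ACGK} and Ne\v cas's inequality give, after subtracting a rigid motion,
\[
\|v\|_{L_2(A)}+\|w\|_{W^1_2(A)}\le C\cN_j(\Phi).
\]
The usual Korn inequality then gives $\|v\|_{W^1_2(A)}+\|w\|_{W^2_2(A)}\le C\|e(\Phi)\|_j$.
As $G$ involves only $v$, $w$, and $Dw$, both bounds follow.
\end{proof}

In particular, $\Phi$ can be modified over $A_j$ so that it becomes rigid inside, or outside, this annulus.
The modification increases $\|e(\Phi)\|_j$ and $\|e(\Phi)\|_{j,1}$ by at most a constant factor.

Modulo rigid motions, the plate fields with $e(\Phi)\in L_2(\Omega^0)$ form a Hilbert space.
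Here $v$ and $w$ are defined on $\bR^n\setminus\{0\}$ in regime (I) and on $\bR^n$ in regime (II).
For an affine field $T\in L_2(\Omega^0)$, let $\Phi_T$ be the element of this space such that
\[
\fa(\Phi_T,\Psi)=\int_{\Omega^0}T:e(\Psi)\,dx\quad\text{for all }\Psi.
\]
The next lemma is the estimate we need for the Green function of the plate.

\begin{lemma}\label{green}
If $T$ vanishes outside $A_k$, then $\|e(\Phi_T)\|_j\le C\omega_{|j-k|}\|T\|_k$ for all $j$.
If $T_0,T_1\in C_0^\infty(A_k)$, then also $\|e(\Phi_T)\|_{j,1}\le C\omega_{|j-k|}\|T\|_{k,1}$.
\end{lemma}

\begin{proof}
In regime (I), let $\Phi$ be a solution of \eqref{lim} in $B_1\setminus\{0\}$ with square integrable strain.
Korn's inequality on successive annuli and interior estimates show that $\Phi$ grows at most like a power of $1/|y|$.
It therefore has an expansion in power solutions.
Up to logarithms, a non-rigid term of order $a$ contributes $r^{\re a+n/2}$ to the $L_2$ norm of the strain over $|y|\approx r$.
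So there are no such terms with $\re a\le-n/2$, and the norm of $e(\Phi)$ over $|y|<2^{-l}$ is $O(\omega_l)$.
By the uniform boundedness principle, this norm is at most $C\omega_l$ times the norm over $B_1$.
In regime (II) the same inequality holds by the interior $L_\infty$ estimate for the strain, since the plate system has constant coefficients.

We have $\|e(\Phi_T)\|_{L_2(\Omega^0)}\le C\|T\|_k$, so scaling gives the first assertion for $j\ge k$.
For $j<k$, put $T'=e(\Phi_T)1_{A_j}$.
By the symmetry of $\fa$ and the case just proved,
\[
\|T'\|_j^2=\fa(\Phi_{T'},\Phi_T)=\int_{\Omega^0}T:e(\Phi_{T'})\,dx\le C\omega_{k-j}\|T\|_k\|T'\|_j.
\]
The second assertion follows from the first and the interior difference quotient estimate on rescaled annuli.
\end{proof}

\section{Approximating plate fields}\label{S4}

In this section we work in either regime.
Let $F$ be zero, or an affine field vanishing outside $A_{k_0}$ for some $5\le k_0\le K-3$.
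Let $(u,p)\in W^1_2(\Omega_{D_0})^d\times L_2(\Omega_{D_0})$ obey the Stokes or the Lam\'e constraint, and assume that
\begin{equation}\label{weak}
\int_\Omega(\sigma-F):e(\phi)\,dx=0
\end{equation}
for all $\phi\in W^1_2(\Omega_{D_0})^d$ vanishing for $y$ near $\partial D_0$.
The source $F$ is needed only for the lower bound.
We write
\[
E_j=\|\sigma\|_{L_2(\Omega_{D_j})}+\|F\|_{L_2(\Omega_{D_j})},
\]
which is nonincreasing in $j$.

\begin{lemma}\label{glue}
There is a smooth plate field $\bar u=[\bar v,\bar w]$ over $D_1$ such that, for $2\le j\le K$,
\[
\|e(\bar u)\|_j+\|D(u-\bar u)\|_{L_2(\Omega_{A_j})}+H_j^{-1}\|u-\bar u\|_{L_2(\Omega_{A_j})}
\le C\|\sigma\|_{L_2(\Omega_{D_{j-2}\setminus D_{j+2}})}.
\]
\end{lemma}

\begin{proof}
Since $h$ varies slowly, $\overline{D_1}$ can be covered by balls $B_{h(y_i)/2}(y_i)$, with $y_i\in\overline{D_1}$, in such a way that the cells $Z_{10}(y_i)$ have bounded overlap.
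Let $\psi_i$ be a partition of unity supported in the balls $B_{h(y_i)}(y_i)$, with $|D^l\psi_i|\le Ch^{-l}$ for $l\le2$.
Let $\Psi_i=[v_i,w_i]$ be the rigid motion given by Lemma \ref{cell} $(a)$ in $Z_{10}(y_i)$, and set
\[
\bar v=\sum_i\psi_iv_i,\qquad \bar w=\sum_i\psi_iw_i.
\]
Suppose that $Z_1(y_i)$ and $Z_1(y_l)$ meet, and let $\kappa$ be $h^{-d/2}$ times the $L_2$ norm of $e(u)$ on $Z_{10}(y_i)\cup Z_{10}(y_l)$.
The affine map $\Psi_l-\Psi_i$ is bounded by $Ch\kappa$ on these cells, and its gradient is bounded by $C\kappa$.
Because $|z|\le Ch$, it follows that
\[
|v_l-v_i|+|w_l-w_i|\le Ch\kappa,\qquad |D(v_l-v_i)|+|D(w_l-w_i)|\le C\kappa.
\]
Therefore $[\psi_l(v_l-v_i),\psi_l(w_l-w_i)]$ is bounded by $Ch\kappa$, and its gradient by $C\kappa$.
The sum of these fields over $l$ is $\bar u-\Psi_i$.
Combine this with Lemma \ref{cell} $(a)$ and \eqref{es}, and sum over the cells that meet $\Omega_{A_j}$.
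\end{proof}

For an affine field $T$, define the residual
\[
\cR(T)=\int_{\Omega^0}(Q_0e(\bar u)-F):T\,dx-\int_\Omega(\sigma-F):T\,dx.
\]

\begin{lemma}\label{res}
If $2\le j\le K$ and $T$ has compact support over $A_j$, then
\[
|\cR(T)|\le C\eta_jE_{j-2}\|T\|_{j,1}.
\]
\end{lemma}

\begin{proof}
Call a term \emph{admissible} if it is bounded by the right-hand side.
The first integrand is quadratic in $z$, so replacing $\Omega^0$ by $\Omega$ produces an admissible error.
It remains to estimate $\int_\Omega(\sigma'-Q_0e(\bar u)):T$.

Consider the pairs $(\zeta,p)$ allowed by the constraint, and put $\tau=\bC\zeta-pI$.
The linear map $(\zeta,p)\mapsto(\zeta',\tau e_d)$ is injective.
Indeed, if both components vanish, then $\bC\zeta:\zeta=\tau:\zeta=0$, so that $\zeta=0$ and $p=0$.
Counting dimensions, we see that the map is bijective.
When $\tau e_d=0$, the matrix $\zeta$ is the minimizer in the definition of $Q$, and $\tau'=Q\zeta'$.
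Hence
\[
\sigma'=Q(x)e(u)'+\mathbb B(x)\sigma e_d
\]
with a linear map $\mathbb B(x)$ that is Lipschitz in $x$.
By \eqref{es} and \eqref{reg}, freezing $Q$ and $\mathbb B$ at $x_0$ produces an admissible error.
We are left with
\[
I_1=\int_\Omega e(u-\bar u):Q_0T\,dx,\qquad I_2=\int_\Omega\sigma e_d\cdot\xi\,dx,\quad\text{where }\xi=\mathbb B(x_0)^\top T.
\]

Only derivatives in $y$ occur in $I_1$, and we integrate by parts.
By Lemma \ref{glue}, the interior term is at most $CH_jE_{j-2}\|D_yT\|_j$.
On the top and bottom faces over $A_j$, the horizontal part of the normal is $O(H_j/r_j)$.
The $L_2$ norms of the traces of $u-\bar u$ and $T$ there are at most $CH_j^{1/2}E_{j-2}$ and $CH_j^{-1/2}\|T\|_j$, respectively.
Thus $I_1$ is admissible by \eqref{reg}.

For $I_2$, we take in \eqref{weak} the test function
\[
\phi(y,z)=\int_{g_-(y)-\ep/2}^z\xi(y,t)\,dt.
\]
It satisfies $D_z\phi=\xi$ and $\|D_y\phi\|_{L_2(\Omega)}\le C(H_j/r_j)\|T\|_{j,1}$.
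Since $Fe_d=0$, we get $|I_2|\le CE_{j-2}\|D_y\phi\|_{L_2(\Omega)}$, which is admissible.
\end{proof}

\begin{lemma}\label{rep}
For $5\le k\le K-3$, we have
\[
\cN_k(\bar u-\Phi_F)\le C\sum_{j=0}^K\eta_j\omega_{|j-k|}E_j.
\]
\end{lemma}

\begin{proof}
Let $T$ be as in the definition of $\cN_k$.
Using Lemma \ref{korn}, modify $\bar u$ and $\Phi_T$ over $A_3$ and $A_{K-1}$ so that they become rigid outside $D_2$ and inside $D_K$.
Call the new fields $\tilde u$ and $\tilde\Phi$.
Their strains are unchanged over $A_k$ and $A_{k_0}$.
By the definitions of $\Phi_T$ and $\Phi_F$,
\begin{align*}
\int_{\Omega^0}T:e(\bar u-\Phi_F)\,dx
&=\fa(\tilde u,\Phi_T)-\int_{\Omega^0}F:e(\Phi_T)\,dx\\
&=\int_{\Omega^0}(Q_0e(\bar u)-F):e(\tilde\Phi)\,dx+I,
\end{align*}
where $I$ is an integral over $A_3\cup A_{K-1}$.
Lemmas \ref{green} and \ref{glue} give
\[
|I|\le C(\omega_{k-3}E_1+\omega_{K-1-k}E_{K-3}).
\]
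This is bounded by the asserted sum, because $\eta_1$ and $\eta_{K-3}$ are bounded below.

After subtraction of a rigid motion, $\tilde\Phi$ is a test function for \eqref{weak}.
So the remaining integral equals $\cR(e(\tilde\Phi))$.
Choose $\chi_j\in C_0^\infty(A_j)$ with $|D\chi_j|\le C/r_j$ and $\sum_{j=2}^K\chi_j=1$ on $D_2\setminus D_K$.
By Lemmas \ref{res} and \ref{green},
\[
|\cR(e(\tilde\Phi))|\le\sum_{j=2}^K|\cR(\chi_je(\tilde\Phi))|\le C\sum_{j=2}^K\eta_j\omega_{|j-k|}E_{j-2}.
\]
Shifting the index by two changes $\eta_j$ and $\omega_{|j-k|}$ by bounded factors, and the lemma follows.
\end{proof}

The next estimate is a Caccioppoli inequality whose constant does not depend on the thickness.

\begin{lemma}\label{cac}
If $F=0$ and $2\le k\le K-1$, then
\[
E_{k+1}^2\le CE_{k-2}\big(\eta_kE_{k-2}+\cN_k(\bar u)\big).
\]
\end{lemma}

\begin{proof}
Let $[v,w]=\bar u-\Psi$ be given by Lemma \ref{korn} on $A_k$.
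Let $\chi\in C_0^\infty(D_{k-1})$ be a nonnegative cutoff function equal to one on $D_k$, and set
\[
\phi=\chi(u-\bar u)+[\chi v,\chi w].
\]
Then $e(\phi)-\chi e(u)$ is supported over $A_k$.
By Lemmas \ref{glue} and \ref{korn}, its $L_2$ norm is at most
\[
C(H_k/r_k)E_{k-2}+C\cN_k(\bar u).
\]
Testing \eqref{weak} with $\phi$ therefore bounds $\|e(u)\|_{L_2(\Omega_{D_k})}^2$ by the asserted right-hand side.
Finally, Lemma \ref{cell} $(b)$ gives $E_{k+1}\le C\|e(u)\|_{L_2(\Omega_{D_k})}$.
\end{proof}

\begin{lemma}\label{decay}
If $F=0$, then $E_j\le C\omega_jE_0$ for $0\le j\le K$.
\end{lemma}

\begin{proof}
Let $J\ge5$ be a large integer to be chosen.
We write $C_J$ for constants that may depend on $J$, and put $\tau_J=(1+J)^m2^{-\beta J}$.
We may assume $K>2J$.
Set
\[
X=\max_{0\le j\le K-J}E_j/\omega_j,
\]
and let $J\le k<K-J$.
In Lemma \ref{rep}, the terms with $j<J$ add up to at most $C_J\omega_kE_0$.
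For $j\ge J$ we have
\[
E_j\le X\omega_{\min\{j,k\}}\le X\omega_J\,\omega_{\min\{j,k\}-J}.
\]
Using \eqref{sum} with $i=J$ and the inequality $\omega_J\omega_{k-J}\le(1+J)^m\omega_k$, we obtain
\[
\cN_k(\bar u)\le\omega_k(C_JE_0+C\tau_JX).
\]
Since $\eta_k\le2\tau_J$, Lemma \ref{cac} now gives
\[
(E_{k+1}/\omega_{k+1})^2\le CX(C_JE_0+\tau_JX).
\]
For $j\le J$ we have trivially $E_j/\omega_j\le C_JE_0$.
Hence $X^2\le C\tau_JX^2+C_JXE_0$.
Fixing $J$ with $C\tau_J\le1/2$, we get $X\le CE_0$.
The remaining indices $K-J<j\le K$ are covered by the monotonicity of $E_j$.
\end{proof}

\section{Proofs of main theorems}\label{S5}

\begin{proof}[Proof of Theorem \ref{T1}]
Normalize $\|\sigma\|_{L_2(\Omega_R)}=1$.
Let $x_0\in\Omega_{R/2}$, and write $\varrho=\varrho(y_0)$ and $h=h(y_0)$.
The ball $B_{\varrho/4}(y_0)$ lies in $B_{2\varrho}\cap B_R$.
Lemma \ref{decay} in regime (I) bounds the $L_2$ norm of $\sigma$ over this ball by
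\[
C\varrho^{\alpha+n/2}\log^m(2/\varrho)=C\varrho^{1+n/2}\Lambda(\varrho).
\]
(If $2\varrho>R$, this bound is trivial.)
The same lemma in regime (II) then gives
\[
\|\sigma\|_{L_2(Z_{10}(y_0))}\le C(h/\varrho)^{n/2}\varrho^{1+n/2}\Lambda(\varrho)\le Ch^{d/2}\Lambda(\varrho).
\]
Thus \eqref{up} follows from Lemma \ref{cell} $(c)$.

Now let $\alpha<1$.
Choose $\Psi$ so that $u-\Psi$ and the skew part of its gradient vanish at one point with $|y|=R/4$.
Any point of $\Omega_{R/2}$ can be reached from there by moving along the sphere $|y|=R/4$, then radially along the middle surface of $\Omega$, and then vertically.
Along this path we integrate $|D^2u|\le C\varrho^{-2}\Lambda(\varrho)$ once and twice, which gives \eqref{up2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1: the source.}
Let $U=[v,w]$ be a power solution of order $a$, with $\re a=\alpha$, whose strain contains $\log^m|y|$.
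If $\alpha$ is attained by bending, choose $U$ accordingly.
Let $S_*\ne0$ be the coefficient of $\log^m|y|$ in $e(U)$, so that
\begin{equation}\label{top}
e(U)(ty,t^2z)=t^{a-1}(\log t)^m\big(S_*(y,z)+o(1)\big)\quad\text{as }t\to0,
\end{equation}
uniformly over the annulus $A=\{1/2<|y|<2\}$.
Put $\Phi^*=[\chi v,\chi w]$, where $\chi\in C_0^\infty(B_{3/2})$ equals one on $B_{2/3}$.

We claim that $\fa(\Phi^*,\Psi)=0$ if $\Psi$ has finite energy and vanishes near $\{2/3\le|y|\le3/2\}$.
Only the part of $\Psi$ over $B_{2/3}$ matters, and there $\Phi^*=U$.
By Lemma \ref{korn}, this part is a limit in energy of fields that are rigid near $y=0$.
A fixed rigid motion cut off at radius $r$ has strain of norm $O(r^{n/2})$.
So the fields may be taken to vanish near $y=0$, and the claim follows from \eqref{lim}.

By the claim and Lemma \ref{korn}, $|\fa(\Phi^*,\Psi)|\le C\|e(\Psi)\|_{L_2(\Omega^0_A)}$ for every $\Psi$ of finite energy.
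The Riesz representation theorem gives an affine field $F^*$, vanishing outside $A$, with $\Phi_{F^*}=\Phi^*$.

\emph{Step 2: the solution.}
We work in regime (I) with $R=R_0$.
Let $k_0\ge5$ be large, and let $\ep$ be so small that $K\ge2k_0$.
Let $F$ be the dilate of $F^*$ that lives over $A_{k_0}$, normalized by $\|F\|_{k_0}=1$.
By Korn's inequality and the Lax--Milgram lemma, there is $(u,p)$ satisfying \eqref{weak} for all $\phi\in W^1_2(\Omega)^d$, and $\|e(u)\|_{L_2(\Omega)}\le C$.
In the Stokes case we also have $\|p\|_{L_2(\Omega)}\le C$.
This is because the divergence equation without boundary conditions is solvable with a gradient bound that does not depend on the domain \cite[Lemma 3.1]{CDK}.
Thus $E_j\le C$ for all $j$.

The pair $(u,p)$ is a solution in $\Omega_{R_1}$, where $R_1=r_{k_0+1}$.
Applying Lemma \ref{decay} there, we get
\begin{equation}\label{Ej}
E_j\le C\omega_{j-k_0},\qquad k_0\le j\le K.
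\end{equation}
Let $k_0\le k\le K-k_0$.
By \eqref{Ej} and \eqref{sum}, the terms with $j\ge k_0$ in Lemma \ref{rep} add up to at most $C2^{-\beta k_0}\omega_{k-k_0}$.
The same is true of the terms with $j<k_0$, since for them $\eta_j\le2\cdot2^{-\beta j}$ and $\omega_{k-j}\le\omega_{k_0-j}\omega_{k-k_0}$.
Therefore
\begin{equation}\label{close}
\cN_k(\bar u-\Phi_F)\le C2^{-\beta k_0}\omega_{k-k_0},
\end{equation}
with $C$ independent of $k_0$.

\emph{Step 3: the lower bounds.}
Fix a smooth affine field $T_*$, compactly supported over $A$, such that $\int_{\Omega^0}T_*:S_*\ne0$.
Let $T^{(k)}$ be its dilate over $A_k$, normalized by $\|T^{(k)}\|_{k,1}=1$.
By \eqref{top}, there are $c>0$ and $k_1$, independent of $k_0$, such that
\[
\Big|\int_{\Omega^0}T^{(k)}:e(\Phi_F)\,dx\Big|\ge2c\,\omega_{k-k_0}\qquad\text{for }k\ge k_0+k_1.
\]
We now fix $k_0$ so large that the factor $C2^{-\beta k_0}$ in \eqref{close} is at most $c$.
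Then
\begin{equation}\label{low}
\Big|\int_{\Omega^0}T^{(k)}:e(\bar u)\,dx\Big|\ge c\,\omega_{k-k_0}\approx r_k^{1+n/2}\Lambda(r_k)
\end{equation}
for $k_0+k_1\le k\le K-k_0$.
By Lemma \ref{glue}, the left-hand side is at most $Cr_k^{1+n/2}$ times the supremum of $|\sigma|$ over $r_k/4<|y|<4r_k$.
Dividing the solution by a constant, we obtain the first assertion.

If $\alpha$ is attained by bending, then $S_*$ depends on $z$, and we may take
\[
T_*=\big(z-\tfrac12(g^0_++g^0_-)\big)T_1(y).
\]
The integral in \eqref{low} then involves only $D^2\bar w$.
After two integrations by parts, it is bounded by $C\|\bar w-\ell\|_{L_2(\Omega_{A_k})}$ for every affine function $\ell(y)$.
On the other hand, Lemma \ref{glue} and \eqref{Ej} give
\[
\|u_d-\bar w\|_{L_2(\Omega_{A_k})}\le Cr_k^2\omega_{k-k_0}.
\]
After increasing $k_1$, we conclude that $\sup_{\Omega_{A_k}}|u_d-\ell|\ge c\Lambda(r_k)$ for every $\ell$.
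The last component of a rigid motion is such a function $\ell$, which proves the bound for $|u-\Psi|$.
Since constants can be absorbed in $\ell$, and any two points of $\Omega_{A_k}$ are joined by a path of length $Cr_k$, the bound for $r|D(u-\Psi)|$ follows as well.
\end{proof}

\section{Appendix}\label{S6}

Here we compute the exponents for balls.
Write $r=|y|$ and $a'=-n-a$.
Let $\Phi=[v,w]$, with $v$ and $w$ homogeneous of degrees $a$ and $a-1$, and let $\Psi$ be of the same form with $a'$ in place of $a$.
Multiplying the components of $\Psi$ by functions of $\log r$ and testing, we find that $\Phi$ solves \eqref{lim} if and only if
\begin{equation}\label{pair}
\int_{|y|=1}\int_{g^0_-}^{g^0_+}Q(0)e(\Phi):e(\Psi)\,dz\,dS=0\quad\text{for all such }\Psi.
\end{equation}
By rotation invariance, \eqref{pair} splits into finite matrices that depend polynomially on $a$.
The orders of power solutions are the zeros of their determinants.
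A simple zero yields one homogeneous solution and no logarithm.
When $R_+=R_-$, the vertical sections are symmetric about $z=0$, so $v$ and $w$ decouple.
We omit positive constant factors below.

\begin{proof}[Proof of Theorem \ref{T3} $(a)$]
Here $Q\xi=\xi+(\tr\xi)I$.
Let $Y$ be a normalized spherical harmonic of degree $k$, and set $L=k(k+n-2)$.
Then $\int|\nabla Y|^2=L$ and $\int|\nabla^2Y|^2=L(L-n+2)$, where $\nabla$ is the gradient on the sphere.
Put
\[
P=aa'=-a(a+n),\qquad \Pi_L(t)=t^2+(2L-n+5)t+L(L-n+1).
\]
For $\re a>-n/2$, the condition $P<0$ means $a>0$, and $P=0$ means $a=0$.
The discriminant of $\Pi_L$ is $16L+(n-5)^2$.
Its roots are $0$ and $n-5$ for $k=0$, they are $0$ and $-n-3$ for $k=1$, and they are negative for $k\ge2$.

Take $v=r^a(AYe_r+B\nabla Y)$.
At $r=1$, the radial, mixed, and tangential blocks of $e(v)$ are
\[
aAY,\qquad \tfrac12(A+(a-1)B)\nabla Y,\qquad AYI+B\nabla^2Y.
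\]
For $k\ge1$ the matrix of \eqref{pair} is
\[
\frac12\begin{pmatrix}4P+L & L(3a-1)\\ L(3a'-1) & L(P+4L-n+5)\end{pmatrix},
\]
and its determinant is $L\,\Pi_L(P)$.
So $a>0$, apart from a simple zero $a=0$ for $k=1$, which belongs to the translations.
For $k=0$ only the entry $2P$ is present.
It has a simple zero at $a=0$, with the non-rigid solution $v=y/|y|$.

For $v=r^aW$ with $W$ tangential and divergence free on the sphere, \eqref{pair} gives
\[
\tfrac12(P+n+1)\int|W|^2+\int|e_{\mathbb S}(W)|^2=0,
\]
where $e_{\mathbb S}$ is the symmetric gradient on the sphere.
Hence $P<0$.

Finally, take $w=r^bY$ with $b=a-1$.
The blocks of $D^2w$ at $r=1$ are
\[
b(b-1)Y,\qquad (b-1)\nabla Y,\qquad bYI+\nabla^2Y,
\]
and \eqref{pair} becomes $\Pi_L(P+n+1)=0$.
Again $P<0$.
Therefore $\alpha=m=0$.
\end{proof}

In the rest of the section $n=2$ and $Q\xi=(1-\nu)\xi+\nu(\tr\xi)I$.
We use polar coordinates $(r,\varphi)$ and write $a=s-1$, $a'=-s-1$, and $S=s^2$, with $\re s>0$.

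\begin{proof}[Proof of Theorem \ref{T3} $(b)$]
Take $v=r^a(A\cos k\varphi\,e_r+B\sin k\varphi\,e_\varphi)$, with $\sin k\varphi$ replaced by $1$ if $k=0$.
The remaining modes are rotations of these.
The amplitudes of $e_{rr}$, $e_{\varphi\varphi}$, and $2e_{r\varphi}$ are $aA$, $A+kB$, and $(a-1)B-kA$.
With $q=(1-\nu)/2$, the matrix of \eqref{pair} is
\[
\begin{pmatrix}4q+qk^2-S & k(4q-(1-q)s)\\ k(4q+(1-q)s) & k^2+q(4-S)\end{pmatrix}.
\]
Its determinant is $q$ times $S^2-2(k^2+3-\nu)S+k^4+(6\nu-2)k^2+8(1-\nu)$, whose roots are
\[
S_k^\pm=k^2+3-\nu\pm\sqrt{8(1-\nu)k^2+(1+\nu)^2}.
\]
All of them are simple.
We have $S_0^-=2-2\nu<4$ and $S_0^+=4$.
Next, $S_1^-=1$ belongs to the translations, and $S_1^+=7-2\nu>4$.
For $k\ge2$, the root $S_k^-$ increases with $k$, because $8(1-\nu)k^2>16(1-\nu)^2$.
Moreover,
\[
S_2^-=7-\nu-\sqrt{33-30\nu+\nu^2}>0,
\]
and $S_2^->S_0^-$ exactly when $\nu>1/5$.

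For $w=r^b\cos k\varphi$ with $b=s-2$, the amplitudes of the $rr$, $\varphi\varphi$, and $r\varphi$ components of $D^2w$ are $b(b-1)$, $b-k^2$, and $-k(b-1)$.
Then \eqref{pair} becomes
\[
S^2-2(k^2+7-3\nu)S+k^4+(22-30\nu)k^2+40-24\nu=0.
\]
At $S=4$ the left-hand side equals $k^2(k^2+14-30\nu)\ge0$, and the mean of the two roots exceeds $4$.
So $\re S\ge4$, which gives $\re s\ge2$.
These modes have $\re a\ge1$ and do not compete.
Hence $\alpha=\min\{S_0^-,S_2^-\}^{1/2}-1$ and $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} $(c)$]
Let $m_1$ and $m_2$ be the mean values of $z$ and $z^2$ on the vertical section of $\Omega^0$ at $r=1$.
Then $m_1\ne0$, and
\[
\tau:=\frac{m_1^2}{m_2}=\frac{3(R_+-R_-)^2}{4(R_+^2-R_+R_-+R_-^2)}<\frac34.
\]
For the radial fields $v=Ar^ae_r$ and $Dw=Br^{a-2}e_r$, the determinant of \eqref{pair} is a positive multiple of
\[
\Delta(S)=(2-2\nu-S)(10-6\nu-S)-\tau\big((4-4\nu-S)^2-4S\big).
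\]
We have
\[
\Delta(0)=4(1-\nu)\big(5-3\nu-4\tau(1-\nu)\big)>0,\qquad \Delta(4)=(1-\nu^2)(16\tau-12)<0.
\]
So there is a radial solution with $-1<a<1$.
It is not rigid, and thus $\alpha<1$.

Now let $U$ and $S_*$ be as in \eqref{top}.
Apply to $U$ the $m$th power of the generator of the dilations, shifted so that it annihilates homogeneous strains of degree $a-1$.
This shows that $S_*$ is the strain of a solution $[v,w]$ of \eqref{lim}.
We must prove that $D^2w\ne0$.

Suppose that $D^2w=0$.
Then $\mathsf M=m_1r^2\mathsf N$ and $\dv\mathsf N=0$, so that
\[
0=\dv\dv\mathsf M=2m_1\tr\mathsf N.
\]
Hence $e(v)$ is trace free, and it is a constant multiple of $r^{-2}\mathsf N$.
For a trace-free strain in the plane, the compatibility condition reads $\dv\dv e(v)=0$.
It follows that
\[
0=\mathsf N:D^2(r^{-2})=8r^{-4}\mathsf N_{rr}.
\]
Thus $\mathsf N_{rr}=\mathsf N_{\varphi\varphi}=0$, and $\dv\mathsf N=0$ forces $\mathsf N_{r\varphi}=cr^{-2}$.
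But $\mathsf N$ is homogeneous of degree $a+1$, and $\re a>-1$.
So $\mathsf N=0$, which contradicts $S_*\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, \emph{Comm. Pure Appl. Math.} 17 (1964), 35--92.

\bibitem{ACGK} C. Amrouche, P. G. Ciarlet, L. Gratie, and S. Kesavan, On the characterizations of matrix fields as linearized strain tensor fields, \emph{J. Math. Pures Appl.} 86 (2006), 116--132.

\bibitem{BASL} I. Babu\v ska, B. Andersson, P. J. Smith, and K. Levin, Damage analysis of fiber composites I, \emph{Comput. Methods Appl. Mech. Engrg.} 172 (1999), 27--77.

\bibitem{BLY} E. S. Bao, Y. Y. Li, and B. Yin, Gradient estimates for the perfect and insulated conductivity problems with multiple inclusions, \emph{Comm. Partial Differential Equations} 35 (2010), 1982--2006.

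\bibitem{BLL} J. Bao, H. Li, and Y. Y. Li, Gradient estimates for solutions of the Lam\'e system with partially infinite coefficients in dimensions greater than two, \emph{Adv. Math.} 305 (2017), 298--338.

\bibitem{CDK} J. Choi, H. Dong, and D. Kim, Green functions of conormal derivative problems for stationary Stokes system, \emph{J. Math. Fluid Mech.} 20 (2018), 1745--1769.

\bibitem{CDX} J. Choi, H. Dong, and L. Xu, Gradient estimates for Stokes and Navier--Stokes systems with piecewise DMO coefficients, \emph{SIAM J. Math. Anal.} 54 (2022), 3609--3635.

\bibitem{C} P. G. Ciarlet, \emph{Mathematical Elasticity, Vol. II: Theory of Plates}, North-Holland, 1997.

\bibitem{DLY1} H. Dong, Y. Y. Li, and Z. Yang, Optimal gradient estimates of solutions to the insulated conductivity problem in dimension greater than two, \emph{J. Eur. Math. Soc.} 27 (2025).

\bibitem{DLY2} H. Dong, Y. Y. Li, and Z. Yang, Gradient estimates for the insulated conductivity problem: the non-umbilical case, \emph{J. Math. Pures Appl.} 189 (2024).

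\bibitem{FJM} G. Friesecke, R. D. James, and S. M\"uller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, \emph{Comm. Pure Appl. Math.} 55 (2002), 1461--1506.

\bibitem{K} H. Kang, Quantitative analysis of field concentration in presence of closely located inclusions of high contrast, \emph{Proceedings of the International Congress of Mathematicians}, 2022.

\bibitem{Ko} V. A. Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, \emph{Trudy Moskov. Mat. Obshch.} 16 (1967), 209--292.

\bibitem{KMR} V. A. Kozlov, V. G. Maz'ya, and J. Rossmann, \emph{Elliptic Boundary Value Problems in Domains with Point Singularities}, Amer. Math. Soc., 1997.

\bibitem{LN} Y. Y. Li and L. Nirenberg, Estimates for elliptic systems from composite material, \emph{Comm. Pure Appl. Math.} 56 (2003), 892--925.

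\bibitem{LV} Y. Y. Li and M. Vogelius, Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients, \emph{Arch. Ration. Mech. Anal.} 153 (2000), 91--151.

\bibitem{LY} Y. Y. Li and Z. Yang, Gradient estimates of solutions to the insulated conductivity problem in dimension greater than two, \emph{Math. Ann.} 385 (2023).

\bibitem{LiYu} M. Lim and S. Yu, Stress concentration for two nearly touching circular holes, preprint, 2017.

\bibitem{M} X. Markenscoff, Stress amplification in vanishingly small geometries, \emph{Comput. Mech.} 19 (1996), 77--83.

\bibitem{W} B. Weinkove, The insulated conductivity problem, effective gradient estimates and the maximum principle, \emph{Math. Ann.} 385 (2023).

\end{thebibliography}

\end{document}
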